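\documentclass[reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,amscd}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Kh}{Kh}
\DeclareMathOperator{\lk}{lk}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CBN}{C_{\mathrm{BN}}}
\newcommand{\rC}{\widetilde{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\parindent0em
\setlength\parskip{.1cm}

\title{On full twists and the Khovanov homology of 3-braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sch\"utz's theorem that all torsion in the Khovanov homology of a closed $3$-braid has order $2$. The main tool is an exact triangle for inserting full twists into a $3$-braid, whose third term is independent of the braid. We also recover the Knight Move Conjecture for these links, and we show that their integral Bar-Natan complexes split into summands with at most two generators. This answers a question of Sch\"utz.
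\end{abstract}

\maketitle

\section{Introduction}

Torsion of many different orders occurs in Khovanov homology, but the possibilities are restricted for special classes of links, such as homologically thin ones \cite{Shu}. Przytycki and Sazdanovi\'c \cite{PS} conjectured that closed $3$-braids form such a class, and this is now a theorem.

\begin{theorem}[Sch\"utz \cite{Sch}]\label{thm:torsion}
If $L$ is the closure of a $3$-braid, then every non-zero torsion element of $\Kh(L;\Z)$ has order $2$.
\end{theorem}

The conjugacy classes of $3$-braids fall into Murasugi's seven families $\Omega_0,\ldots,\Omega_6$ \cite{Mur}. Chandler, Lowrance, Sazdanovi\'c and Summers \cite{CLSS} dealt with $\Omega_0,\ldots,\Omega_3$, and Kelom\"aki \cite{Kel} with $\Omega_4$ and $\Omega_5$. Sch\"utz's proof covers all seven. It computes tangle complexes family by family through delooping and Gaussian elimination, and it finishes $\Omega_6$ with a spectral sequence. These computations are the basis of the algorithm in \cite{KS}. They also show that the Knight Move Conjecture \cite{BN02}, which fails in general \cite{MM}, is true for $3$-braids.

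\begin{theorem}[Sch\"utz \cite{Sch}]\label{thm:knight}
Let $L$ be the closure of a $3$-braid. Over a field of characteristic other than $2$, the Lee differentials $d_n$ of bidegree $(1,4n)$ vanish for $n\geq 2$, so that $L$ satisfies the Knight Move Conjecture. In characteristic $2$, the Bar-Natan--Turner differentials $d_n$ of bidegree $(1,2n)$ vanish for $n\geq 3$.
\end{theorem}

We deduce both theorems from a stronger one. Let $R=\Z[h]$, and let $R(n)$ be the two-term complex $R\xrightarrow{h^n}R$.

\begin{theorem}\label{thm:split}
Let $L$ be the closure of a $3$-braid. For a suitable basepoint, the reduced Bar-Natan complex of $L$ over $R$ is chain homotopy equivalent to a direct sum of shifted copies of $R$, $R(1)$ and $R(2)$.
\end{theorem}

The corresponding splitting of the unreduced complex follows by Lemma \ref{lm:basechange}. It was proved in \cite{Sch} for $\Omega_0,\ldots,\Omega_5$, and posed there as a question for $\Omega_6$.

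Our proof does not require simplifying any tangle complex by hand. We show that there is a map from the full twist to a shift of the trivial braid whose cone does not change when a braid is stacked on it. This gives an exact triangle comparing a closed braid before and after $k$ full twists are inserted, in which the third term depends only on $k$. We find that term by testing the triangle on an unknot. When the untwisted link is alternating and non-split, the gradings and Lee's theorem then determine the connecting map. The remaining braids are reduced to this case by splitting off a two-strand torus link.

Several of the ingredients have a history. The map is an eigenmap of the full twist in the sense of Elias and Hogancamp \cite{EH}, who construct such maps for Soergel bimodules. Its cone plays the role of Hogancamp's complex $Q_3$ \cite{Hog}. The principle that a complex which kills turnbacks absorbs braids is familiar from categorified Jones--Wenzl projectors \cite{CK,Roz}. On Euler characteristics, the triangle is a consequence of Birman's formula for the Jones polynomial of a closed $3$-braid \cite{Bir}. Deformations of Khovanov homology are used to control torsion along a diagonal in \cite{Shu,CLSS,Sch}. No result of these papers is assumed below. We rely on Murasugi's classification, on the formal properties of Bar-Natan's complexes, and on the integral form of Lee's theorem.

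\section{Conjugacy classes of 3-braids}

Let $B_3=\langle a,b\mid aba=bab\rangle$, where $a$ is a positive crossing of the first two strands and $b$ is a positive crossing of the last two. We write $e(w)$ for the exponent sum of a braid $w$, and $L_w$ for its closure, with a basepoint at the middle endpoint of the braid. Conjugation by $\Delta=aba$ interchanges $a$ and $b$. The full twist $\Delta^2=(ab)^3=a^2ba^2b$ is central, and therefore
\begin{equation}\label{eq:braid}
\Delta^2a^nb^{-1}=a^{n+2}ba^2=a^{-2}(a^{n+4}b)a^2\qquad\text{for all }n\in\Z.
\end{equation}

By \cite[Prop.2.1]{Mur}, every $3$-braid is conjugate to some $\Delta^{2k}w$, where $k\in\Z$ and $w$ is one of
\[
1,\quad ab,\quad (ab)^2,\quad aba,\quad a^{-l},\quad b^l,\quad\text{a word in $a^{-1}$ and $b$ using both letters},
\]
with $l\geq1$. In this order, these are the families $\Omega_0,\ldots,\Omega_6$. We only need to distinguish two cases.

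\begin{definition}
A $3$-braid is {\em basic of type $0$} if it is conjugate to a word in $a^{-1}$ and $b$ using both letters. It is {\em basic of type $1$} if it is conjugate to $ab$, $a^2b$ or $a^3b$.
\end{definition}

The braids $aba$, $(ab)^2=a^2ba$ and $b^l$ are conjugate to $a^2b$, $a^3b$ and $a^l$, respectively. Hence every $3$-braid is conjugate to
\begin{equation}\label{eq:forms}
\Delta^{2k}w\ \text{ with $w$ basic,}\qquad\text{or}\qquad \Delta^{2k}a^n\ \text{ with }n\in\Z.
\end{equation}

\section{The reduced Bar-Natan complex for links and tangles}

We grade $R=\Z[h]$ by $|h|=-2$. Complexes over $R$ are bounded and consist of finitely generated free graded modules, and chain maps preserve both gradings. The symbol $u^iq^j$ raises the homological degree by $i$ and the $q$-degree by $j$. Exact triangles thus have the form
\[
M\stackrel{g}{\longrightarrow}N\longrightarrow \Cone(g)\longrightarrow u^{-1}M.
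\]

Recall the universal complex $C_t(D)$ of a link diagram $D$ from \cite{Kho}. In the cube of resolutions, a smoothing with circles $0,\ldots,r$ is assigned
\[
\Z[h,t][X_0,\ldots,X_r]/(X_i^2-hX_i-t\mid 0\leq i\leq r).
\]
A merge identifies two variables, and a split into circles $i$ and $j$ multiplies by $X_i+X_j-h$. The cube is shifted by $u^{-n_-}q^{n_+-2n_-}$, where $n_\pm$ count the positive and negative crossings. Setting $t=0$ gives the {\em Bar-Natan complex} $\CBN(D)$, setting $h=0$ gives the Lee complex, and setting $h=t=0$ gives the Khovanov complex.

If $D$ has a basepoint, we always give the number $0$ to the circle containing it. Then $\CBN(D)$ is a free complex over $A=R[X]/(X^2-hX)$, with $X$ acting as $X_0$. The {\em reduced complex} $\rC(D)$ is obtained by setting $X_0=0$, with gradings such that the unknot gives $R$. Its homotopy type is an invariant $\rC(L)$ of the link with its marked component. Mirroring replaces $\CBN(D)$ by its dual \cite{Kho}. Since $A$ is a Frobenius algebra over $R$, this dual may be taken over $A$, so mirroring also dualizes $\rC(D)$.

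The following lemma is a version of an observation of Naot \cite{Nao}.

\begin{lemma}\label{lm:basechange}
Let $A_t=\Z[h,t,X]/(X^2-hX-t)$. Up to a shift in $q$-degree, $C_t(D)\cong\rC(D)\otimes_RA_t$, where $h\in R$ acts on $A_t$ as $h-2X$.
\end{lemma}

\begin{proof}
Put $Y_i=X_i-X_0$ and $H=h-2X_0$. Given the relation for $X_0$, the relation for $X_i$ is equivalent to $Y_i^2=HY_i$. A merge identifies two of the $Y_i$, a split multiplies by $Y_i+Y_j-H$, and $Y_0=0$. These are the rules defining $\rC(D)$, with $Y_i$ and $H$ in place of $X_i$ and $h$.
\end{proof}

We use Lee's theorem \cite{Lee} in the following form. The unreduced statement over $\Z$ can be found in \cite[\S2.2]{San}. The reduced complex is a direct summand of the unreduced one at $h=1$, because $X_0$ is then idempotent.

\begin{theorem}\label{thm:lee}
After setting $h=1$, the homology of $\rC(L)$ is free abelian, with one generator for each sublink $L'$ not containing the basepoint, the empty one included. This generator has homological degree $2\lk(L',L\setminus L')$. In particular, the homology vanishes in odd degrees.
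\end{theorem}

For $n\geq1$ we grade $R(n)$ as $R\xrightarrow{h^n}q^{2n}R$, in homological degrees $0$ and $1$. A {\em pawn} is a shifted copy of $R$, and a {\em knight} is a shifted copy of some $R(n)$. For a generator $x$ of bidegree $(i,j)$ we put
\[
\delta(x)=j/2-i.
\]
A non-zero matrix entry of a chain map, from $x$ to $y$, is an integer multiple of $h^{\delta(y)-\delta(x)}$. For a differential the exponent is larger by one.

\begin{lemma}\label{lm:vanish}
Let each of $M$ and $N$ be a pawn or a knight, and assume they are not both pawns. If $\delta(x)<\delta(y)$ for all generators $x$ of $M$ and $y$ of $N$, then every chain map $g\colon M\to N$ is null-homotopic.
\end{lemma}

\begin{proof}
After dualizing if necessary, $N$ is a knight, say with $\partial y_0=h^ny_1$. Write $g(x)=g_0(x)y_0+g_1(x)y_1$. Since $\delta(y_1)=\delta(y_0)+n-1$, the hypothesis implies that $h^n$ divides $g_1(x)$. Put $s(x)=h^{-n}g_1(x)y_0$. As $g$ is a chain map, $g_1(\partial x)=h^ng_0(x)$, and hence $\partial s+s\partial=g$.
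\end{proof}

A complex is {\em thin on the diagonal $c$} if it is homotopy equivalent to one whose generators all have $\delta=c$. The next lemma is well known, see \cite{Lee,MO}, and we include the usual argument.

\begin{lemma}\label{lm:thin}
Let $D$ be a connected alternating diagram with any basepoint, and let $s$ be the number of circles in its all-$0$ smoothing. Then $\rC(D)$ is homotopy equivalent to a direct sum of pawns in even homological degrees and shifted copies of $R(1)$, all on the diagonal $(n_+-s+1)/2$. At least one pawn has homological degree $0$.
\end{lemma}

\begin{proof}
We first show, by induction on the number of crossings, that the unshifted reduced cube $C^\circ(D)$ is thin on the diagonal $(1-s)/2$. The shift from $C^\circ(D)$ to $\rC(D)$ raises $\delta$ by $n_+/2$. If all crossings are nugatory, then $D$ arises from a circle by adding kinks and $s=n_++1$, so the claim follows from $\rC(D)\simeq R$.

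Otherwise, smoothing a non-nugatory crossing gives connected alternating diagrams $D_0$ and $D_1$. The all-$0$ circles of $D$ bound the regions of one chessboard colour, so $D_0$ has $s$ such circles and $D_1$ has $s-1$. The complex $C^\circ(D)$ is a mapping cone with pieces $C^\circ(D_0)$ and $uqC^\circ(D_1)$, and both are thin on the diagonal $(1-s)/2$. This proves the claim.

On a single diagonal the differential is $h$ times an integer matrix. By the Smith normal form, such a complex is a direct sum of pawns and complexes $R\xrightarrow{mh}R$ with $m\geq1$. Theorem \ref{thm:lee} gives $m=1$, as well as the statements about the pawns.
\end{proof}

For example, the positive torus links $T(2,3)$ and $T(2,4)$ have reduced Jones polynomials $q^2+q^6-q^8$ and $q^3+q^7-q^9+q^{11}$. By Lemma \ref{lm:thin} these polynomials determine the generators, and Theorem \ref{thm:lee} locates the pawns. Thus
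\begin{equation}\label{eq:small}
\begin{aligned}
\rC(T(2,3))&\simeq q^2R\oplus u^2q^6R(1),\\
\rC(T(2,4))&\simeq q^3R\oplus u^2q^7R(1)\oplus u^4q^{11}R.
\end{aligned}
\end{equation}

For tangles we use Bar-Natan's category of crossingless tangles and dotted cobordisms \cite{BN05}, with the local relations of the Frobenius algebra $A$. We work in its bounded homotopy category, and $\Hom$ denotes the morphisms of bidegree $(0,0)$ there. We write $MN$ for the result of stacking $N$ on top of $M$. The same notation is used for morphisms, with an object standing for its identity, while $\circ$ denotes composition. The following properties are standard.

\begin{enumerate}
\item[(P1)] The complex $\CBN(T)$ of an oriented tangle is an isotopy invariant up to homotopy equivalence, and is multiplicative under stacking. Stacking is a bifunctor which preserves mapping cones in each variable.
\item[(P2)] The cobordisms of all degrees between crossingless tangles $T_0$ and $T_1$ form a free $R$-module. A basis is given by filling each circle of $T_0\cup_\partial T_1$ with a disc carrying at most one dot. In particular, if $\one$ is the trivial braid, then $\Hom(\one,M)$ is a single $q$-degree of the $0$-th homology of the unreduced closure of $M$.
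\end{enumerate}

For $i=1,2$ let $\eps_i$ be the crossingless tangle, without circles, which has three bottom endpoints and one top endpoint, and joins the bottom points $i$ and $i+1$. Let $\eps_i^*$ be its reflection in a horizontal line, and put $E_i=\eps_i\eps_i^*$. For $w\in B_3$ we set $[w]=q^{-e(w)}\CBN(w)$. Then $[vw]\simeq[v][w]$, and
\begin{equation}\label{eq:crossing}
[a]=\big(\one\stackrel{S}{\longrightarrow}qE_1\big),\qquad
[a^{-1}]=\big(q^{-1}E_1\stackrel{S}{\longrightarrow}\one\big).
\end{equation}
Here $\one$ is in homological degree $0$ and $S$ is a saddle. The same formulas hold for $b^{\pm1}$, with $E_2$ in place of $E_1$.

Finally, let $\langle M\rangle$ be the closure of a complex $M$ on three strands, reduced at the middle strand. This is a functor to complexes over $R$ which preserves mapping cones. We abbreviate
\[
C(w)=\langle[w]\rangle=q^{-e(w)}\rC(L_w).
\]

\section{The Bar-Natan complex for the full twist}

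Let $F=u^{-4}q^{-6}[\Delta^2]$. The tangle $\Delta^2\eps_i$ is isotopic to $\eps_i$. However it is oriented, two of the three pairs of strands in $\Delta^2$ are antiparallel, so $n_+=2$ and $n_-=4$. Its Bar-Natan complex is therefore $F\eps_i$, and (P1) provides homotopy equivalences
\[
\theta_i\colon F\eps_i\longrightarrow\eps_i,\qquad i=1,2.
\]
We now show that, up to sign, one map induces both of them.

\begin{lemma}\label{lm:eigenmap}
There is a chain map $f\colon F\to\one$ such that $f\eps_1$ and $f\eps_2$ are homotopy equivalences.
\end{lemma}

\begin{proof}
The first complex in \eqref{eq:crossing} gives an exact sequence
\[
\Hom(F,\one)\xrightarrow{\ S\circ-\ }\Hom(F,qE_1)\longrightarrow\Hom(F,u^{-1}[a]).
\]
We claim that the last group is zero. Since $F$ is invertible under stacking, this group is isomorphic to $\Hom(\one,u^3q^6[\Delta^{-2}a])$. By (P2) it is a subgroup of $H^{-3}(\CBN(L_{\Delta^{-2}a}))$. The mirror image of $\Delta^{-2}a$ is $\Delta^2a^{-1}$, which is conjugate to $\Delta^2b^{-1}$, and so to $a^4b$ by \eqref{eq:braid}. Hence $L_{\Delta^{-2}a}$ is the mirror image of $T(2,4)$. By \eqref{eq:small} and Lemma \ref{lm:basechange}, its homology in degree $-3$ is the kernel of $h-2X\colon A\to A$. This kernel is zero because $(h-2X)^2=h^2$, which proves the claim.

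It follows that there is an $f\colon F\to\one$ with
\[
S\circ f=(\theta_1\eps_1^*)\circ(FS)\colon\ F\longrightarrow qF\eps_1\eps_1^*\longrightarrow q\eps_1\eps_1^*.
\]
Let $c\colon q\eps_1\eps_1^*\eps_1\to\eps_1$ be the cobordism which caps off the circle in $\eps_1^*\eps_1$. An isotopy shows that $c\circ(S\eps_1)=\id$. Since $c$ and $\theta_1$ act on different factors,
\[
f\eps_1=c\circ(S\eps_1)\circ(f\eps_1)
=c\circ(\theta_1\eps_1^*\eps_1)\circ(FS\eps_1)
=\theta_1\circ(Fc)\circ(FS\eps_1)=\theta_1.
\]

By (P2), the groups $\Hom(\eps_2,\eps_2)$ and $\Hom(\eps_1,q\eps_2)$ are infinite cyclic, generated by the identity and by the saddle $\sigma$. So $f\eps_2=n\,\theta_2$ and $\theta_2\circ(F\sigma)=m\,\sigma\circ\theta_1$ for some integers $m,n$. Then
\[
\sigma\circ\theta_1=\sigma\circ(f\eps_1)=(f\eps_2)\circ(F\sigma)=nm\,\sigma\circ\theta_1,
\]
which forces $n=\pm1$.
\end{proof}

For $k\geq0$, stacking $k$ copies of $f$ and shifting gives a map
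\[
f_k\colon[\Delta^{2k}]\longrightarrow u^{4k}q^{6k}\one.
\]
Let $Q_k=\Cone(f_k)$ and $K_k=\langle Q_k\rangle$.

\begin{proposition}\label{prp:triangle}
We have $Q_kE_i\simeq0$ for $i=1,2$, and $Q_k[w]\simeq Q_k$ for all $w\in B_3$. Consequently, for every $w\in B_3$ there is an exact triangle
\begin{equation}\label{eq:triangle}
C(\Delta^{2k}w)\longrightarrow u^{4k}q^{6k}C(w)\stackrel{g}{\longrightarrow}K_k\longrightarrow u^{-1}C(\Delta^{2k}w).
\end{equation}
\end{proposition}

\begin{proof}
Up to a shift, $f_k\eps_i$ is the composition of the homotopy equivalences $F^jf\eps_i$ for $0\leq j<k$. Its cone $Q_k\eps_i$ is thus contractible, and so is $Q_kE_i$. By \eqref{eq:crossing} we get $Q_k[x]\simeq Q_k$ for each letter $x\in\{a^{\pm1},b^{\pm1}\}$, and hence for each braid. The triangle is the closure of the mapping cone triangle of $f_k[w]$.
\end{proof}

\section{The Bar-Natan complex for words in $\Omega_1$, $\Omega_2$, $\Omega_3$ and $\Omega_6$}

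We begin with the case where there are no full twists.

\begin{lemma}\label{lm:basic}
Let $w$ be basic of type $d\in\{0,1\}$. Then
\[
C(w)\simeq q^{-2d}R\oplus C'(w),
\]
where $C'(w)$ is a direct sum of pawns in even homological degrees and shifted copies of $R(1)$, and all generators have $\delta=-d$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{lm:thin}, which allows any basepoint. A word in $a^{-1}$ and $b$ using both letters closes to a connected alternating diagram. Its all-$0$ smoothing is the closure of $E_1^{n_-}$, which has $n_-+1$ circles. So for $d=0$ the diagonal of $\rC(L_w)$ is $(n_+-n_-)/2=e(w)/2$. The closure of $a^nb$ is $T(2,n)$, whose standard diagram has $s=2$. So for $d=1$ the diagonal is $(n-1)/2=e(w)/2-1$.
\end{proof}

For $k\geq1$ put $T_k=C(\Delta^{2k-2}a^3b)$. Up to a shift, this is the reduced complex of the torus knot $T(3,3k-1)$. Part (1) of the next theorem recovers the formula for these knots in \cite{Sch}. For $d=0$, part (2) lifts the computation of reduced Khovanov homology in \cite{Sch} to the level of complexes over $R$.

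\begin{theorem}\label{thm:basic}
Let $k\geq1$.
\begin{enumerate}
\item We have
\[
T_k\simeq q^{-2}R\oplus\bigoplus_{m=0}^{k-1}u^{4m+2}q^{6m+2}R(1)\oplus\bigoplus_{m=1}^{k-1}u^{4m}q^{6m-2}R(2).
\]
\item If $w$ is basic of type $d$, then
\[
C(\Delta^{2k}w)\simeq T_k\oplus u^{4k}q^{6k}\big(q^{-2d}R(d+1)\oplus C'(w)\big).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
For $k=1$, part (1) is the formula for the trefoil in \eqref{eq:small}. Part (2) for $w=a^3b$, where $d=1$ and $C'(w)=u^2q^2R(1)$, takes us from (1) for $k$ to (1) for $k+1$. It therefore suffices to fix $k$ and deduce (2) from (1). We replace $T_k$ and $C(w)$ by the direct sums in (1) and in Lemma \ref{lm:basic}. Note that all generators of $T_k$ have homological degree less than $4k$ and satisfy $\delta\geq-k$.

First we determine $K_k$. By \eqref{eq:braid}, the braid $v=\Delta^{-2}a^3b$ is conjugate to $a^{-1}b^{-1}$. It closes to the unknot, so $C(v)\simeq q^2R$. The triangle \eqref{eq:triangle} for $v$ shows that $K_k$ is the cone of a map $T_k\to u^{4k}q^{6k+2}R$. This map is zero, since $T_k$ has no generator in homological degree $4k$. Hence
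\[
K_k\simeq u^{-1}T_k\oplus u^{4k}q^{6k+2}R.
\]

Now consider the triangle \eqref{eq:triangle} for $w$. It gives $C(\Delta^{2k}w)\simeq u\Cone(g)$ for a chain map
\[
g\colon u^{4k}q^{6k}C(w)\longrightarrow u^{-1}T_k\oplus u^{4k}q^{6k+2}R.
\]
The generators of the source have $\delta=-k-d$, and those of the target have $\delta\geq1-k$. By Lemma \ref{lm:vanish} we may assume that all components of $g$ are zero, except for those between two pawns. The pawns of the source are in even homological degrees, while the only pawn of $u^{-1}T_k$ is in degree $-1$. What is left of $g$ is a map
\[
(u^{4k}q^{6k-2d}R)^{\oplus r}\longrightarrow u^{4k}q^{6k+2}R,
\]
where $r\geq1$ is the number of pawns of $C(w)$ in degree $0$. This map is $h^{d+1}$ times a row of integers, and after a change of basis the row is $(p,0,\ldots,0)$ with $p\geq0$.

We have now proved (2), except that the differential of the summand $R(d+1)$ is multiplied by $p$. At $h=1$ this summand contributes $\Z/p\Z$ to the homology in the odd degree $4k+1$. Theorem \ref{thm:lee} gives $p=1$.
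\end{proof}

\section{The Bar-Natan complex for words in $\Omega_0$, $\Omega_4$ and $\Omega_5$}

The closure of $a^n$ has a split unknotted component, and capping it off splits $C(a^n)$ into two summands. The map $f_k$ carries this splitting over to $\Delta^{2k}a^n$.

\begin{proposition}\label{prp:power}
For $k\geq0$ and $n\in\Z$ we have
\[
C(\Delta^{2k}a^n)\simeq u^{4k}q^{6k-n-1}\rC(T(2,n))\oplus C(\Delta^{2k}a^nb^{-1}).
\]
\end{proposition}

\begin{proof}
The saddle $q^{-1}E_2\to\one$ and the map $f_k$ induce a commutative square
\[
\begin{CD}
q^{-1}\langle[\Delta^{2k}][a^n]E_2\rangle @>{S_k}>> C(\Delta^{2k}a^n)\\
@VVV @VVV\\
u^{4k}q^{6k-1}\langle[a^n]E_2\rangle @>{S_0}>> u^{4k}q^{6k}C(a^n).
\end{CD}
\]
The left map is a homotopy equivalence, because $Q_k[a^n]E_2\simeq Q_kE_2\simeq0$. Closing up $a^nE_2$ gives the standard diagram of $T(2,n)$, so $\langle[a^n]E_2\rangle=q^{-n}\rC(T(2,n))$. The map $S_0$ splits a crossingless circle off this diagram, namely the closure of the third strand. That circle does not contain the basepoint, and capping it off is a left inverse of $S_0$. Hence $S_k$ has a left inverse up to homotopy, and its target is homotopy equivalent to the direct sum of its source and its cone. By \eqref{eq:crossing}, the cone is $C(\Delta^{2k}a^nb^{-1})$.
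\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split}]
Call a complex {\em standard} if it is homotopy equivalent to a direct sum of shifted copies of $R$, $R(1)$ and $R(2)$. Duals of standard complexes are standard, so we are free to pass to mirror images. We go through the two forms in \eqref{eq:forms}.

Let $w$ be basic of type $d$. For $k\geq0$, the complex $C(\Delta^{2k}w)$ is standard by Lemma \ref{lm:basic} and Theorem \ref{thm:basic}. The mirror image of $w$ has the form $\Delta^{-2d}w'$ with $w'$ basic. For $d=0$ this is seen by conjugating with $\Delta$, and for $d=1$ it is \eqref{eq:braid} with $n=-1,-2,-3$. If $k<0$, the mirror image of $\Delta^{2k}w$ is thus $\Delta^{2(-k-d)}w'$ with $-k-d\geq0$. So $C(\Delta^{2k}w)$ is standard for every $k\in\Z$.

For $\Delta^{2k}a^n$ we may assume $k\geq0$. The complex $\rC(T(2,n))$ is standard: use Lemma \ref{lm:thin} if $n\neq0$, while for $n=0$ it consists of two pawns. By Proposition \ref{prp:power} it remains to see that $C(\Delta^{2k}a^nb^{-1})$ is standard. If $n>0$, then $a^nb^{-1}$ is basic. If $n<0$ and $n\neq-4$, then $\Delta^2a^nb^{-1}$ is basic by \eqref{eq:braid}. In both cases the previous paragraph applies. Taking mirror images, we now know in particular that $C(\Delta^{2j}a^{\pm1})$ is standard for all $j\in\Z$.

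For $n=0$ and $n=-4$, the braid $\Delta^{2k}a^nb^{-1}$ equals $\Delta^{2k}b^{-1}$ and $\Delta^{2k-2}a^{-2}ba^2$, respectively. Conjugations by $a^2$ and $\Delta$ turn these into $\Delta^{2k}a^{-1}$ and $\Delta^{2k-2}a$, which we have just treated. The marked component is preserved, because the permutations of $a^2$ and $\Delta$ fix the middle endpoint.
\end{proof}

\begin{remark}
The basepoint in Theorem \ref{thm:split} cannot be arbitrary. If the closure of $a^3$ is marked on its unknotted component, the reduced Khovanov homology is the unreduced homology of the trefoil, which has torsion. Theorems \ref{thm:torsion} and \ref{thm:knight} concern unreduced homology and do not involve a basepoint.
\end{remark}

\begin{proof}[Proof of Theorems \ref{thm:torsion} and \ref{thm:knight}]
By Theorem \ref{thm:split} and Lemma \ref{lm:basechange}, the universal complex of $L$ is homotopy equivalent to a direct sum of shifted copies of
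\[
A_t,\qquad A_t\xrightarrow{\ h-2X\ }A_t,\qquad A_t\xrightarrow{\ h^2+4t\ }A_t,
\]
where we used $(h-2X)^2=h^2+4t$.

For $h=t=0$, the only non-zero differential is multiplication by $-2X$ on $\Z[X]/(X^2)$. Its kernel is $\Z$ and its cokernel is $\Z\oplus\Z/2\Z$. This proves Theorem \ref{thm:torsion}.

Now set $h=0$ and work over a field $\F$ in which $2\neq0$. In the basis $1,X$ over $\F[t]$, the first differential is given by $1\mapsto-2X$ and $X\mapsto-2t$, and the second is multiplication by $4t$. Up to homotopy, the Lee complex is therefore a direct sum of shifted copies of $\F[t]$ and $\F[t]\xrightarrow{t}\F[t]$, and $d_n=0$ for $n\geq2$. In characteristic $2$ we set $t=0$ instead. The two differentials become $h$ and $h^2$, so $d_n=0$ for $n\geq3$.
\end{proof}

\begin{thebibliography}{CLSS22}

\bibitem[BN02]{BN02}
D.~Bar-Natan, \emph{On Khovanov's categorification of the Jones polynomial}, Algebr. Geom. Topol. \textbf{2} (2002), 337--370.

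\bibitem[BN05]{BN05}
D.~Bar-Natan, \emph{Khovanov's homology for tangles and cobordisms}, Geom. Topol. \textbf{9} (2005), 1443--1499.

\bibitem[Bir85]{Bir}
J.~S. Birman, \emph{On the Jones polynomial of closed $3$-braids}, Invent. Math. \textbf{81} (1985), 287--294.

\bibitem[CK12]{CK}
B.~Cooper and V.~Krushkal, \emph{Categorification of the Jones--Wenzl projectors}, Quantum Topol. \textbf{3} (2012), 139--180.

\bibitem[CLSS22]{CLSS}
A.~Chandler, A.~M. Lowrance, R.~Sazdanovi\'c, and V.~Summers, \emph{Torsion in thin regions of Khovanov homology}, Canad. J. Math. \textbf{74} (2022), 630--654.

\bibitem[EH18]{EH}
B.~Elias and M.~Hogancamp, \emph{Categorical diagonalization of full twists}, arXiv:1801.00191.

\bibitem[Hog19]{Hog}
M.~Hogancamp, \emph{A polynomial action on colored $\mathfrak{sl}_2$ link homology}, Quantum Topol. \textbf{10} (2019), 1--75.

\bibitem[Kel24]{Kel}
T.~Kelom\"aki, \emph{Discrete Morse theory for Khovanov homology}, preprint, 2024.

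\bibitem[Kho06]{Kho}
M.~Khovanov, \emph{Link homology and Frobenius extensions}, Fund. Math. \textbf{190} (2006), 179--190.

\bibitem[KS26]{KS}
T.~Kelom\"aki and D.~Sch\"utz, \emph{On computational complexity of Khovanov homology}, arXiv:2601.02119.

\bibitem[Lee05]{Lee}
E.~S. Lee, \emph{An endomorphism of the Khovanov invariant}, Adv. Math. \textbf{197} (2005), 554--586.

\bibitem[MM20]{MM}
C.~Manolescu and M.~Marengon, \emph{The knight move conjecture is false}, Proc. Amer. Math. Soc. \textbf{148} (2020), 435--439.

\bibitem[MO08]{MO}
C.~Manolescu and P.~Ozsv\'ath, \emph{On the Khovanov and knot Floer homologies of quasi-alternating links}, Proceedings of G\"okova Geometry-Topology Conference 2007, 2008, pp.~60--81.

\bibitem[Mur74]{Mur}
K.~Murasugi, \emph{On closed $3$-braids}, Mem. Amer. Math. Soc., no.~151, 1974.

\bibitem[Nao06]{Nao}
G.~Naot, \emph{The universal Khovanov link homology theory}, Algebr. Geom. Topol. \textbf{6} (2006), 1863--1892.

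\bibitem[PS14]{PS}
J.~H. Przytycki and R.~Sazdanovi\'c, \emph{Torsion in Khovanov homology of semi-adequate links}, Fund. Math. \textbf{225} (2014), 277--304.

\bibitem[Roz14]{Roz}
L.~Rozansky, \emph{An infinite torus braid yields a categorified Jones--Wenzl projector}, Fund. Math. \textbf{225} (2014), 305--326.

\bibitem[San20]{San}
T.~Sano, \emph{A description of Rasmussen's invariant from the divisibility of Lee's canonical class}, J. Knot Theory Ramifications \textbf{29} (2020), arXiv:1812.10258.

\bibitem[Sch25]{Sch}
D.~Sch\"utz, \emph{On the Khovanov homology of $3$-braids}, Quantum Topol. (2025), doi:10.4171/QT/248, arXiv:2501.11547.

\bibitem[Shu21]{Shu}
A.~N. Shumakovitch, \emph{Torsion in Khovanov homology of homologically thin knots}, J. Knot Theory Ramifications \textbf{30} (2021).

\end{thebibliography}

\end{document}
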